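\documentclass[10pt]{article}
\usepackage{amssymb,latexsym,amsmath,theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bil}{\mathrm{Bil}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\numberwithin{equation}{section}

\title{\bf The sharp barrier for rank methods on sums of products
of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lower bounds for homogeneous depth three circuits are usually proved by
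rank methods, and one would like to know how far such methods can go.
We find the best bound they can give, asymptotically in the number of
variables, in every degree. In even degree the method of partial
derivatives is optimal, and in odd degree Koszul flattenings are.
We also treat skew-symmetric tensors, and degrees that grow as a small
power of the number of variables.
\end{abstract}

\noindent
MSC2020 Subject Classification Numbers: 14N07, 15A69, 15A75, 68Q17.

\section{Introduction}

A homogeneous depth three circuit writes a form as a sum of products of
linear forms. The least number of summands is the product rank, or Chow
rank, of the form. The standard way to bound it from below is to attach to
the form a matrix that depends linearly on it and has small rank on every
product. Examples are the partial derivatives of \cite{NW} and the Koszul
flattenings of \cite{LO}, applied to products in \cite{Guan}. Here we
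determine the limit of all arguments of this kind.

We follow the framework of \cite{EGOW} and \cite{GMOW}. Let $V=\CC^n$, let
$d\geq 2$, and put $k=\lfloor d/2\rfloor$. Write $V_j$ either for
$\mathrm{Sym}^jV$ (the \emph{symmetric case}) or for $\bigwedge^jV$ (the
\emph{skew case}), and put $D_j=\dim V_j$. The products
$x_1\cdots x_d\in V_d$ of vectors of $V$ form the cone over the Chow variety
in the first case, and over the Grassmannian in the second.
A \emph{rank method} is a nonzero linear map $M$ from $V_d$ to a space of
matrices of any size. Let $\rho(M)$ be the largest rank of $M$ on a product,
and $R(M)$ its largest rank on $V_d$. If $F$ is a sum of $r$ products, or a
limit of such sums, then $r\geq \rk M(F)/\rho(M)$. So the best lower bound
that rank methods can give is the \emph{potency}:
$$P(n,d):=\sup_M \frac{R(M)}{\rho(M)}.$$

In the symmetric case, partial derivatives of order $k$ show that
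$P(n,d)\geq D_k/\binom{d}{k}$. Upper bounds, or \emph{barriers}, for Waring
rank were proved in \cite{EGOW} and \cite{GMOW}; they also follow from the
theory of cactus rank (see \cite{BR}, \cite{Bu} and \cite{Ga}). They apply
to product rank because a power of a linear form is a product, and for fixed
$d$ they give:
$$P(n,d)\leq(\theta+o(1))\,\frac{n^k}{k!},\qquad
\theta:=\left\{\begin{array}{ll}1&\mbox{if $d$ is even}\\
2&\mbox{if $d$ is odd.}\end{array}\right.$$
We know of no better published barrier for product rank. The two bounds
differ by the factor $\theta\binom{d}{k}$, which is exponential in $d$. This
leaves open whether some other matrix can avoid the loss $\binom dk$ of the
method of partial derivatives.

Our main result, Theorem \ref{ThMain}, closes the gap. In the symmetric
case, for fixed $d$ and $n\to\infty$:
$$P(n,2k)\sim\frac{k!}{(2k)!}\,n^k,\qquad\qquad
P(n,2k+1)\sim\frac{2^{2k+1}}{2^{2k+1}-1}\cdot\frac{k!}{(2k)!}\,n^k.$$
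In the skew case the first formula holds as well. For skew tensors of odd
degree we determine the constant only up to the factor $2^d/(2^d-1)$.

The plan of the proof is to factor $M(x_1\cdots x_d)$ through a model matrix
indexed by subsets of the factors, and to bound the rank of the model by
removing one factor at a time. Each removal splits the model into a diagonal
part and two models with one factor less. The maps from $M$ to the model may
be far from surjective, however, and then the model says nothing about $M$.
In Section \ref{SubI} we modify it until they are almost surjective, in the
spirit of the regularization of polynomials in \cite{GT} and \cite{AH}. The
induction on the factors is in Section \ref{SubII}.

A second argument gives a bound that is uniform in the degree as long as
$n\geq 16d^7$, Theorem \ref{ThUniform}. The constants up to degree eight are
listed in Section \ref{SubTable}. Nonlinear methods, such as those of
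\cite{DM}, are not covered by our results.

Section \ref{SecPrel} collects the notation and the known results we use.

\section{Preliminaries}\label{SecPrel}

All vector spaces are complex and finite dimensional. We write
$[d]=\{1,\dots,d\}$, and $x_I$ for the list of the vectors $x_i$ with
$i\in I$, in increasing order of $i$. A \emph{$j$-form} is a linear map
defined on $V_j$, that is, a symmetric (respectively, alternating)
multilinear map on $V^j$. In the skew case, symmetrization means
antisymmetrization. A rank method is a $d$-form $M$ with values in the space
$\Bil(S,T)$ of bilinear forms on some $S\times T$.

Let $\sigma$, $N$ and $\tau$ be forms with values in $\Hom(S,A)$,
$\Bil(A,B)$ and $\Hom(T,B)$, whose degrees add up to $d$. Their shuffle
product is the $d$-form:
$$(\sigma*N*\tau)(x)(s,t):=\sum_{I,H,J}\pm\,
N(x_H)\big(\sigma(x_I)s,\ \tau(x_J)t\big).$$
The sum is over the partitions $[d]=I\sqcup H\sqcup J$ whose parts have the
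degrees of $\sigma$, $N$ and $\tau$ as sizes. The sign is $+$ in the
symmetric case, and is the sign of the shuffle in the skew case. Shuffle
products of two forms are defined in the same way, and the operation is
associative. The symmetrization of a product of multilinear maps in disjoint
sets of variables is a constant times the shuffle product of their
symmetrizations.

If $f$ is a rational map on $V^m$ that is regular at a given point $x^0$,
and $I\subseteq[m]$, we denote by $f_I(y_I)$ the mixed derivative of $f$ at
$x^0$, taken once in each variable $x_i$ with $i\in I$, in the direction
$y_i$. It is multilinear in $y_I$.

\begin{lemma}\label{LemTaylor}
Let $\Phi(x)$ be a matrix of polynomials on $V^m$ that attains its maximal
rank $r$ at $x^0$. Then:

\noindent
(a) $\Phi=PQ$, where $P$ has $r$ columns, $Q$ has $r$ rows, and both are
rational and regular at $x^0$.

\noindent
(b) There is a rational matrix $C$, regular at $x^0$, with $C\Phi=0$ and
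$\ker C(x^0)=\mathrm{im}\,\Phi(x^0)$. It satisfies:
$$C(x^0)\,\Phi_{[m]}(y)=-\sum_{J\subsetneq[m]}
C_{[m]\setminus J}(y_{[m]\setminus J})\,\Phi_J(y_J).$$
\end{lemma}

\begin{proof}
Write $\Phi=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ with
$a(x^0)$ invertible of size $r$. Since the rank never exceeds $r$, we have
$e=ca^{-1}b$. Take
$P=\left(\begin{smallmatrix}1\\ca^{-1}\end{smallmatrix}\right)$, $Q=(a\ \ b)$
and $C=(-ca^{-1}\ \ 1)$. The last formula is the Leibniz rule for $C\Phi=0$.
\end{proof}

The next proposition is a symmetrized version of the decomposition behind
the barriers of \cite{EGOW} and \cite{GMOW}.

\begin{proposition}\label{PropDec}
Every rank method can be written as
$M=\sum_{j=0}^d\sigma_j*\lambda_j*\tau_{d-j}$. Here $\sigma_j$ is a $j$-form
with values in $\Hom(S,A_j)$, $\tau_{d-j}$ is a $(d-j)$-form with values in
$\Hom(T,A_j^*)$, the $0$-form $\lambda_j$ is the duality pairing, and
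$\dim A_j\leq\binom dj\rho(M)$.
\end{proposition}

\begin{proof}
By Lemma \ref{LemTaylor}$(a)$ we have
$M(x)(s,t)=\langle Q(x)s,P(x)t\rangle$, where the pairing is on
$\CC^{\rho(M)}$. Since $M$ is multilinear:
$$M(y)(s,t)=M_{[d]}(y)(s,t)=\sum_{I\subseteq[d]}
\langle Q_I(y_I)s,\ P_{[d]\setminus I}(y_{[d]\setminus I})t\rangle.$$
Symmetrize both sides and group the terms according to $|I|$.
\end{proof}

\begin{remark}\label{RemRestrict}
Restricting $M$ to $S'\times T'\subseteq S\times T$ does not increase
$\rho(M)$, and decreases $R(M)$ by at most $\codim S'+\codim T'$. Moreover,
let $\sigma$ be a $j$-linear map with values in $\Hom(S,A)$ and let
$A'\subseteq A$. The vectors $s$ with $\sigma(x)s\in A'$ for all $x$ form a
subspace of codimension at most $n^j\,\codim A'$, and at most
$D_j\,\codim A'$ if $\sigma$ is a $j$-form.
\end{remark}

\begin{definition}
For a linear map $N:V\to\Bil(A,B)$, let $\nu(N)$ be the minimum of
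$\codim A'+\codim B'$ over the subspaces $A'\subseteq A$ and $B'\subseteq B$
such that every $N(x)$ vanishes on $A'\times B'$.
\end{definition}

This is the noncommutative rank of $N$. Clearly, restricting $N$ to a pair
of subspaces decreases $\nu(N)$ by at most the sum of their codimensions.
The following inequality is from \cite{FR}.

\begin{lemma}\label{LemFR}
There is $x\in V$ with $\rk N(x)\geq\nu(N)/2$.
\end{lemma}

\begin{proof}
View $N(x)$ as a map $A\to B^*$, and let $x^0$ be a point of maximal rank.
By Lemma \ref{LemTaylor}$(b)$ with $m=1$, every $N(y)$ maps $\ker N(x^0)$
into $\mathrm{im}\,N(x^0)$. So we may take for $A'$ and $B'$ the left and
right kernels of $N(x^0)$.
\end{proof}

Finally we quote two theorems, which are needed only to show that our upper
bound is attained. The first is the main step in the proof of the bound
$2n^2-n$ for the border rank of matrix multiplication, by Landsberg and
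Ottaviani \cite{LO}. The second is due to R\"odl \cite{Ro}.

\begin{theorem}\label{ThLO}
Let $W$ have basis $e_1,\dots,e_{2p+1}$. There are square matrices
$G_1,\dots,G_{2p+1}$ of size $p+1$ such that the map
$\sum_iG_i\otimes(e_i\wedge\cdot)$ from $\CC^{p+1}\otimes\bigwedge^pW$ to
$\CC^{p+1}\otimes\bigwedge^{p+1}W$ is bijective.
\end{theorem}

\begin{theorem}\label{ThRodl}
For fixed $k$ and $h\to\infty$, there is a family of $2k$-subsets of $[h]$
such that every $k$-subset lies in at most one of them, and
$(1-o(1))\binom hk$ of the $k$-subsets lie in one.
\end{theorem}

\section{The potency $P(n,d)$}

We begin with the two results announced in the introduction. Theorem
\ref{ThMain} gives the leading term of the potency in fixed degree. Theorem
\ref{ThUniform} has a slightly larger constant in odd degree, but an
explicit error term.

\begin{theorem}\label{ThMain}
Fix $d\geq2$. Put $\gamma=1$ if $d$ is even and $\gamma=1-2^{-d}$ if $d$ is
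odd. As $n\to\infty$, in the symmetric case we have:
$$P(n,d)=\Big(\frac1\gamma+o(1)\Big)\frac{k!}{(2k)!}\,n^k,$$
and in the skew case we have:
$$(1-o(1))\frac{k!}{(2k)!}\,n^k\leq P(n,d)\leq
\Big(\frac1\gamma+o(1)\Big)\frac{k!}{(2k)!}\,n^k.$$
\end{theorem}

\begin{proof}
We have $D_k/\binom{2k}{k}\sim k!\,n^k/(2k)!$. The upper bounds follow from
Theorem \ref{ThUpper}, letting first $n\to\infty$ and then $\eta\to0$. The
lower bounds are Proposition \ref{PropLower}.
\end{proof}

\begin{theorem}\label{ThUniform}
For all $d\geq 2$ and $n\geq16d^7$, in both cases:
$$P(n,d)\leq\theta\Big(1+10\sqrt{d^7/n}\Big)\frac{D_d}{D_{d-k}}.$$
\end{theorem}

The proof is in Section \ref{SubUniform}.

\begin{corollary}
Let $d=o(n^{1/7})$. For product rank, no rank method improves on the best
bound given by partial derivatives by more than a factor $1+o(1)$ if $d$ is
even, or $2+o(1)$ if $d$ is odd.
\end{corollary}

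\begin{proof}
The derivatives of order $k$ span a space of dimension $D_k$ for a general
form (see \cite{IK}), and of dimension at most $\binom dk$ for a product.
On the other hand,
$D_d/D_{d-k}=\binom{n+d-1}{k}/\binom dk=(1+O(d^2/n))\,D_k/\binom dk$.
\end{proof}

Most of the work for Theorem \ref{ThMain} goes into the following statement.
Its constant does not depend on $n$, nor on the size of the matrices.

\begin{theorem}\label{ThUpper}
For all $d\geq2$ and $\eta>0$ there is $c=c(d,\eta)$ such that, in both
cases, every rank method satisfies:
$$R(M)\leq\Big(\frac{(1+2\eta)\,D_k}{\gamma\binom{2k}{k}}+c\,n^{k-1}\Big)
\rho(M).$$
\end{theorem}

\begin{proof}
We use the terminology of Section \ref{SubI}. Put $\rho=\rho(M)$ and take
the presentation given by Proposition \ref{PropRegular}. By
(\ref{FormModel}), for general $x$ we have
$\rk\Delta(x)\leq\rk M(x)+2\eta\rho\leq(1+2\eta)\rho$. Then Proposition
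\ref{PropModel} shows that the restriction of $M$ to $S'\times T'$ has rank
at most $(1+2\eta)\rho D_k/(\gamma\binom{2k}{k})$ on all of $V_d$. We
conclude by Remark \ref{RemRestrict}.
\end{proof}

\subsection{Upper bound in fixed degree: first part.}\label{SubI}

Throughout this subsection and the next one, $M$ is a rank method and
$\rho=\rho(M)$. Here we construct the model, and in the next subsection we
estimate its rank.

\begin{definition}
A \emph{presentation} of $M$ consists of subspaces $S'\subseteq S$ and
$T'\subseteq T$ and of an identity, valid on $S'\times T'$:
\begin{equation}\label{FormPres}
M=\sigma*N*\tau+\sigma*\lambda*\tilde\tau+\tilde\sigma*\mu*\tau.
\end{equation}
Here $\sigma$, $\tau$ are $k$-forms with values in $\Hom(S',A)$,
$\Hom(T',B)$, and $\tilde\sigma$, $\tilde\tau$ are $(k+1)$-forms with values
in $\Hom(S',\tilde A)$, $\Hom(T',\tilde B)$. Moreover, $N$ is a
$(d-2k)$-form with values in $\Bil(A,B)$, while $\lambda\in\Bil(A,\tilde B)$
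and $\mu\in\Bil(\tilde A,B)$. If $d$ is even we require
$\tilde A=\tilde B=0$.
\end{definition}

For $x\in V^d$, a presentation gives an \emph{evaluation map}:
$$e_S(x):S'\longrightarrow\bigoplus_{|I|=k}A\ \oplus
\bigoplus_{|I|=k+1}\tilde A,$$
whose components are the maps $\sigma(x_I)$ and $\tilde\sigma(x_I)$ for
$I\subseteq[d]$. It gives $e_T(x)$ in the same way. If in the right hand
side of (\ref{FormPres}) we replace the values of these components by
independent variables, we get a bilinear form $\Delta(x)$, the
\emph{model}. Thus, on $S'\times T'$:
\begin{equation}\label{FormModel}
M(x)(s,t)=\Delta(x)\big(e_S(x)s,\ e_T(x)t\big).
\end{equation}

\begin{proposition}\label{PropRegular}
For every $\eta>0$ there is a presentation of $M$ such that:

\noindent
(i) $\codim S'+\codim T'\leq c\,\rho\,n^{k-1}$, where $c$ depends only on $d$
and $\eta$.

\noindent
(ii) For general $x$, the images of $e_S(x)$ and $e_T(x)$ have codimension
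at most $\eta\rho$.
\end{proposition}

\begin{proof}
In step 1 we find a first presentation. In step 2 we show how to improve a
presentation that fails $(ii)$. In step 3 we bound the number of
improvements.\\

\noindent
\texttt{Step 1.} In Proposition \ref{PropDec}, restrict to the subspaces on
which all $\sigma_j$ and $\tau_j$ with $j<k$ vanish. Their codimensions are
at most $2^d\rho n^{k-1}$. Only the terms with $k\leq j\leq d-k$ remain, and
they form a presentation, with $N=0$ if $d$ is odd. The spaces $A$, $B$,
$\tilde A$, $\tilde B$ have dimension at most $2^d\rho$.\\

\noindent
\texttt{Step 2.} Suppose that $(ii)$ fails for $e_S$; the other case is
symmetric. Order the components of $e_S$ so that those with $|I|=k$ come
first. Choose $x^0\in V^d$ at which every initial segment of components has
maximal rank. The rank of $e_S(x^0)$ is the sum, over the components, of the
rank of each one on the common kernel of the earlier ones. There are at most
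$2^d$ components. Hence one of them, say $\varphi(x_K):S'\to Z$, maps the
common kernel of the earlier ones at $x^0$ onto a subspace $Z'$ with:
$$\dim Z'<\dim Z-2^{-d}\eta\rho.$$
Here $(\varphi,Z)$ is either $(\sigma,A)$ or $(\tilde\sigma,\tilde A)$.

Fix $x_i=x_i^0$ for $i\notin K$. Let $\Psi(x_K):S'\to Y$ collect the earlier
components, and put $\Phi=(\Psi,\varphi):S'\to Y\oplus Z$. No earlier index
set contains $K$, so $\Psi_K=0$ and $\Phi_K(y)=(0,\varphi(y))$. Let $S''$ be
the subspace of $S'$ on which all $\Phi_J$ with $|J|<k$ vanish. Its
codimension in $S'$ is at most $2^dn^{k-1}\dim(Y\oplus Z)$.

Apply Lemma \ref{LemTaylor}$(b)$ to $\Phi$, and let $C''$ be the restriction
of $C(x^0)$ to $Z$. A vector $z$ lies in $\ker C''$ if and only if
$(0,z)\in\mathrm{im}\,\Phi(x^0)$, so $\ker C''=Z'$. On $S''$ the lemma
gives:
\begin{equation}\label{FormLeibniz}
C''\varphi(y)=-\sum_{J\subsetneq K,\ |J|\geq k}
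C_{K\setminus J}(y_{K\setminus J})\,\Phi_J(y_J).
\end{equation}

First case: $|K|=k$. The sum is empty, so $\sigma(y)$ maps $S''$ into $Z'$
for all $y$. We replace $S'$ by $S''$ and $A$ by $Z'$.

Second case: $|K|=k+1$, so that $d$ is odd. Let $\pi$ be a projection of
$\tilde A$ onto $Z'$. Then $1-\pi$ factors through $C''$, and
(\ref{FormLeibniz}) gives, on $S''$:
$$\tilde\sigma(y)=\pi\tilde\sigma(y)+\sum_{i\in K}
L_i(y_i)\,\Phi_{K\setminus i}(y_{K\setminus i}),$$
with linear maps $L_i:V\to\Hom(Y\oplus Z,\tilde A)$. Symmetrizing, we get
$\tilde\sigma=\pi\tilde\sigma+\sigma^+*L$. Here $\sigma^+$ is a $k$-form
with values in $\Hom(S'',A^+)$, where $A^+=(Y\oplus Z)^{k+1}$, and
$L:V\to\Hom(A^+,\tilde A)$ is linear. Therefore:
$$\tilde\sigma*\mu*\tau=(\pi\tilde\sigma)*\mu*\tau+\sigma^+*N^+*\tau,
\qquad N^+(y)(a,b):=\mu(L(y)a,b).$$
We replace $S'$, $\tilde A$, $\tilde\sigma$ by $S''$, $Z'$,
$\pi\tilde\sigma$, and $A$, $\sigma$, $N$ by $A\oplus A^+$,
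$(\sigma,\sigma^+)$, $(N,N^+)$. We extend $\lambda$ by zero on $A^+$. This
is again a presentation.\\

\noindent
\texttt{Step 3.} Repeat step 2 as long as $(ii)$ fails. The number
$\dim\tilde A+\dim\tilde B$ never increases, and in the second case it drops
by more than $2^{-d}\eta\rho$. So the second case occurs at most
$2\cdot4^d/\eta$ times. Each time, the sum of the dimensions of the four
spaces is multiplied by at most a constant depending on $d$, and in the
first case this sum decreases. Hence it always stays below $c_1\rho$, with
$c_1=c_1(d,\eta)$. It follows that the first case occurs at most
$2^dc_1/\eta$ times in a row. The process therefore stops after a number of
steps bounded in terms of $d$ and $\eta$. Each step adds at most
$4^dc_1\rho n^{k-1}$ to the codimensions, which proves $(i)$.
\end{proof}

\subsection{Upper bound in fixed degree: second part.}\label{SubII}

\begin{proposition}\label{PropModel}
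Take any presentation of $M$, and let $r$ be the rank of $\Delta(x)$ for
general $x$. Then, for every $F\in V_d$, the restriction of $M(F)$ to
$S'\times T'$ has rank at most $rD_k/(\gamma\binom{2k}{k})$.
\end{proposition}

\begin{proof}
We shall find $A'\subseteq A$ and $B'\subseteq B$ such that $N$ vanishes on
$A'\times B'$, $\lambda$ on $A'\times\tilde B$ and $\mu$ on
$\tilde A\times B'$, and such that $u:=\codim A'+\codim B'$ satisfies
$r\geq\gamma\binom{2k}{k}u$. This is enough. Indeed, by (\ref{FormPres}) we
then have $M(F)(s,t)=0$ whenever $\sigma(y)s\in A'$ and $\tau(y)t\in B'$ for
all $y$, and by Remark \ref{RemRestrict} these are at most $uD_k$ linear
conditions.

If $d$ is even, $\Delta(x)$ is a direct sum of $\binom{2k}{k}$ copies of
$\pm N$. Take for $A'$ the left kernel of $N$, and $B'=B$.

If $d$ is odd, let $A_0$ be the left kernel of $\lambda$ and $B_0$ the right
kernel of $\mu$. Choose complements $A_1$ and $B_1$, and let $N^0$ be the
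restriction of $N$ to $A_0\times B_0$. Group the rows of $\Delta(x)$ as
copies of $A_1$, $A_0$, $\tilde A$, and the columns as copies of $B_1$,
$B_0$, $\tilde B$. With the notation of Lemma \ref{LemInduction} below:
$$\Delta(x)=\begin{pmatrix}*&*&\bigoplus\pm\lambda\\
*&N^0_{d,k}(x)&0\\ \bigoplus\pm\mu&0&0\end{pmatrix},$$
where both direct sums have $\binom dk$ terms. By that lemma:
$$r\geq\binom dk(\rk\lambda+\rk\mu)+\gamma\binom{2k}{k}\nu(N^0)
\geq\gamma\binom{2k}{k}\big(\rk\lambda+\rk\mu+\nu(N^0)\big).$$
Take $A'\subseteq A_0$ and $B'\subseteq B_0$ that attain $\nu(N^0)$.
\end{proof}

It remains to prove the lemma, which is where the factor $1-2^{-d}$ comes
from.

\begin{lemma}\label{LemInduction}
Let $N:V\to\Bil(A,B)$ be linear, let $m\geq1$ and $0\leq j\leq m-1$. For
$x\in V^m$ consider the bilinear form in the variables $a_I\in A$ and
$b_J\in B$:
$$N_{m,j}(x):=\sum_{I\sqcup\{i\}\sqcup J=[m],\ |I|=j}\pm\,N(x_i)(a_I,b_J),$$
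with any fixed choice of signs. Then, for general $x$:
$$\rk N_{m,j}(x)\geq(1-2^{-m})\binom{m-1}{j}\nu(N).$$
\end{lemma}

\begin{proof}
We use induction on $m$. Put $\nu=\nu(N)$. By Lemma \ref{LemFR} we can fix
$x_m$ with $v:=\rk N(x_m)\geq\nu/2$. This settles the case $m=1$, so let
$m\geq2$.

Let $A_0$ and $B_0$ be the left and right kernels of $N(x_m)$, and choose
complements $A_1$ and $B_1$, of dimension $v$. Split the rows into three
groups: $a_I\in A_1$ with $m\notin I$; $a_I\in A_0$ with $m\notin I$; and
$a_I\in A$ with $m\in I$. Split the columns in the same way. If $m$ belongs
neither to $I$ nor to $J$ then $i=m$, and $m$ cannot belong to both. So:
$$N_{m,j}(x)=\begin{pmatrix}E&0&*\\0&0&G\\ *&H&0\end{pmatrix}.$$
The block $E$ is invertible of size $\binom{m-1}{j}v$. The block $G$ is
$N'_{m-1,j}$ for the restriction $N'$ of $N$ to $A_0\times B$, and $H$ is
$N''_{m-1,j-1}$ for the restriction $N''$ of $N$ to $A\times B_0$. (The
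block $G$ is empty if $j=m-1$, and $H$ is empty if $j=0$.)

After reordering the groups, the matrix is block triangular with diagonal
blocks $G$, $E$, $H$. Hence its rank is at least $\rk E+\rk G+\rk H$. Since
$\nu(N')$ and $\nu(N'')$ are at least $\nu-v$, the induction hypothesis and
Pascal's rule give, for general $x_1,\dots,x_{m-1}$:
$$\rk N_{m,j}(x)\geq\binom{m-1}{j}\big(v+(1-2^{1-m})(\nu-v)\big).$$
The last factor increases with $v$, and equals $(1-2^{-m})\nu$ for
$v=\nu/2$.
\end{proof}

\subsection{Methods that attain the bound.}

\begin{proposition}\label{PropLower}
The lower bounds of Theorem \ref{ThMain} hold.
\end{proposition}

\begin{proof}
If $d$ is odd, fix $p\geq0$, with $p=0$ in the skew case. Write
$V=W\oplus U$ with $\dim W=2p+1$, and let $w(x)$ be the component of $x$ in
$W$. Put $A=B=\bigwedge^pW$ and
$N(x)(a,b)=w(x)\wedge a\wedge b\in\bigwedge^{2p+1}W\cong\CC$. If $d$ is
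even, put $p=0$, $U=V$, $A=B=\CC$, and let $N$ be the multiplication of
$\CC$. In all cases let $S=\Hom(V_k,A)$ and $T=\Hom(V_k,B)$, let $\sigma$
and $\tau$ be given by evaluation, and put $M=\sigma*N*\tau$. This is the
middle flattening for even $d$, and a Koszul flattening for odd $d$.\\

\noindent
\texttt{Step 1.} We show that $R(M)\geq(1-o(1))\dim A\cdot n^k/k!$ for fixed
$p$. Write $U$ as a direct sum of subspaces $U_1,\dots,U_h$ of dimension
$p+1$ and one of dimension at most $p$. For $I\subseteq[h]$, the space
$U_I=\bigotimes_{b\in I}U_b$ is a direct summand of $V_{|I|}$. Take a family
$\mathcal B$ as in Theorem \ref{ThRodl}. For odd $d$ put:
$$F=\sum_{\beta\in\mathcal B}\ \sum_{i=1}^{2p+1}e_i\,G_{i,\beta},$$
where the $e_i$ are a basis of $W$ and the $G_{i,\beta}\in U_\beta$ are
general. Restrict $M(F)$ to the summands $\Hom(U_I,A)$ and $\Hom(U_J,B)$,
where $I$ and $J$ run over the $k$-sets covered by $\mathcal B$. If
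$I\subset\beta$, the summand of index $I$ pairs only with the one of index
$\beta\setminus I$. Up to sign the pairing is
$\sum_iG_{i,\beta}\otimes N(e_i)$, with $G_{i,\beta}$ read as a square
matrix of size $(p+1)^k$. This size is a multiple of $p+1$, so the pairing
is nondegenerate by Theorem \ref{ThLO}. Hence
$\rk M(F)\geq(1-o(1))\binom hk(p+1)^k\dim A$, as claimed. For even $d$ the
same argument applies to $F=\sum_\beta G_\beta$ with $0\neq G_\beta\in
U_\beta$.\\

\noindent
\texttt{Step 2.} We bound $\rho(M)$. For even $d$, clearly
$\rho(M)\leq\binom{2k}{k}$. The same holds for odd $d$ in the skew case,
because the factors of a wedge product can be chosen so that $w(x_i)=0$ for
$i<d$.

In the remaining case, $\rho(M)$ is at most the rank of $N_{d,k}(x)$ for
general $x$, with all signs $+$. Let $2p+1\geq d$, and extend the vectors
$w_i=w(x_i)$ to a basis of $W$. Then $N_{d,k}(x)$ is the multiplication by
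$\sum_{i\leq d}z_iw_i$ in the algebra
$\CC[z_1,\dots,z_d]/(z_1^2,\dots,z_d^2)\otimes\bigwedge W$, from bidegree
$(k,p)$ to bidegree $(k+1,p+1)$.

For a monomial, let $X$ be the set of $i\leq d$ such that $z_i$ occurs and
$w_i$ does not, and $X'$ the set of $i\leq d$ such that $w_i$ occurs and
$z_i$ does not. The multiplication preserves $X$, $X'$ and the part of the
monomial in the $w_i$ with $i>d$. When these are fixed, it is the wedge
product by a nonzero vector in an exterior algebra on $j=d-|X|-|X'|$
generators $z_iw_i$, acting in degree $k-|X|$. Its rank is
$\binom{j-1}{k-|X|}$ if $j\geq1$, and $0$ if $j=0$. As $p\to\infty$, the
part in the $w_i$ with $i>d$ can be chosen in $(2^{-d}+o(1))\dim A$ ways.
The sum of the ranks over $X$ and $X'$ is the coefficient of $z^k$ in:
$$\sum_{j=1}^d\binom dj(1+z)^{d-j}(1+z)^{j-1}=(2^d-1)(1+z)^{2k}.$$
Hence $\rho(M)\leq(\gamma+o(1))\binom{2k}{k}\dim A$ as $p\to\infty$,
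uniformly in $n$. We conclude by step 1, letting first $n\to\infty$ and then
$p\to\infty$.
\end{proof}

\subsection{Upper bound in growing degree.}\label{SubUniform}

In this subsection we prove Theorem \ref{ThUniform}. The normalization in
step 1 is that of Kempf and Ness \cite{KN}, known for tuples of matrices as
operator scaling \cite{Gu}.\\

\begin{proof}
Put $R=R(M)$, $\rho=\rho(M)$ and $f=D_d/D_{d-k}$.\\

\noindent
\texttt{Step 1.} Passing to a submatrix, we may assume that $M$ has size
$R\times R$, rank at most $\rho$ on products, and $\det M(F)\neq0$ for some
$F$. This determinant is invariant under $SL_R\times SL_R$, so the closure
of the orbit of $M$ does not contain $0$. Replace $M$ by a point of minimal
norm in this closure, rescaled to norm one. It still has rank at most $\rho$
on products. View its coefficients as a unit vector
$\psi\in S\otimes T\otimes(\CC^n)^{\otimes d}$, with $S=T=\CC^R$. By
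minimality, the partial traces of $\psi\psi^*$ onto $S$ and onto $T$ are
scalar, hence equal to $1/R$.

For $I\subseteq[d]$, let $\omega_I$ be the partial trace of $\psi\psi^*$
onto $S\otimes(\CC^n)^{\otimes I}$. By symmetry, $p_j:=\tr\omega_I^2$
depends only on $j=|I|$. Let $x_1,\dots,x_d$ be independent standard complex
Gaussian vectors and $Z=M(x)M(x)^*$. In Wick's formula each $x_i$
contributes one pairing to $\tr Z$ and two to $\tr Z^2$, which gives
$\mathbb E\,\tr Z=1$ and $\mathbb E\,\tr Z^2=\sum_I\tr\omega_I^2$. Since
$(\tr Z)^2\leq\rho\,\tr Z^2$, we get:
\begin{equation}\label{FormMoment}
\frac R\rho\leq\sum_{j=0}^dR\binom djp_j.
\end{equation}

\noindent
\texttt{Step 2.} Let $\Pi_j$ be the orthogonal projection of
$(\CC^n)^{\otimes j}$ onto the symmetric (respectively, skew) tensors.
Complementary partial traces of $\psi\psi^*$ have the same nonzero
eigenvalues, so $\omega_{[d]}\leq R^{-1}(1\otimes\Pi_d)$. By Schur's lemma,
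the partial trace of $\Pi_d$ onto $j$ factors is $(D_d/D_j)\Pi_j$. Hence
$\|\omega_I\|\leq D_d/(RD_j)$ for $|I|=j$. Exchanging $S$ with $T$, and $I$
with its complement, we also get $\|\omega_I\|\leq D_d/(RD_{d-j})$.

Let $t(j)$ be the distance from $j$ to the interval $[k,d-k]$, and
$b=2d/n$. Since $D_j/D_{j+1}\leq b$ for $j<d$, the operators
$X_I:=R\,\omega_I/(fb^{t(|I|)})$ satisfy $0\leq X_I\leq1$. We let them act
as the identity on the other tensor factors, and put:
$$y_j:=\sum_{|I|=j}\langle\psi,X_I\psi\rangle
=\frac{R\binom djp_j}{fb^{t(j)}}.$$

\noindent
\texttt{Step 3.} Let $|I|=|I'|=j$ and $|I\setminus I'|=l\geq1$. Taking
traces on $S\otimes(\CC^n)^{\otimes(I\cup I')}$, we have
$\tr X_I^2X_{I'}^2\leq\tr X_IX_{I'}$ and
$\tr\omega_I\omega_{I'}=p_{j-l}$. By the Cauchy--Schwarz inequality:
$$|\langle\psi,X_IX_{I'}\psi\rangle|=|\tr\omega_{I\cup I'}X_IX_{I'}|
\leq\frac{R}{fb^{t(j)}}\sqrt{p_{j-l}\,p_{j+l}}.$$
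The number of such pairs $(I,I')$ is at most $d^{2l}\binom{d}{j-l}$, and
also at most $d^{2l}\binom{d}{j+l}$. Since
$y_j^2\leq\|\sum_{|I|=j}X_I\psi\|^2$, it follows that:
\begin{equation}\label{FormRec}
y_j^2\leq y_j+\sum_{l=1}^{\min(j,d-j)}d^{2l}\,b^{e(j,l)}
\sqrt{y_{j-l}\,y_{j+l}},\qquad
e(j,l):=\frac{t(j-l)+t(j+l)}2-t(j).
\end{equation}

\noindent
\texttt{Step 4.} Put $L=2d^2$, $Y=\max_jy_j/L^{t(j)}$ and
$\kappa=d^2\sqrt{bL}=2\sqrt{d^7/n}\leq1/2$. Write $t=t(j)$. By convexity
$e(j,l)\geq0$, and for $l>t$ we have $e(j,l)\geq l-t-1/2\geq(l-t)/2$. So
(\ref{FormRec}) gives:
$$y_j^2\leq y_j+YL^t\sum_{l}d^{2l}(bL)^{e(j,l)}
\leq y_j+YL^td^{2t}(t+2\kappa).$$
Since $t+2\kappa\leq2^t$, an index $j$ that attains $Y$ gives $Y^2\leq2Y$,
that is, $Y\leq2$. For the $\theta$ indices with $t=0$ we then get
$y_j^2\leq y_j+4\kappa$, hence $y_j\leq1+4\kappa$. Finally, by
(\ref{FormMoment}) and $bL\leq\kappa/32$:
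$$\frac R\rho\leq f\sum_jy_jb^{t(j)}\leq
f\Big(\theta(1+4\kappa)+4\sum_{t\geq1}(bL)^t\Big)\leq\theta(1+5\kappa)f.$$
\end{proof}

\subsection{The constants up to degree 8}\label{SubTable}

For product rank, the table lists the coefficient of $n^k$ in the bound
given by partial derivatives, in the potency $P(n,d)$, and in the barrier
inherited from Waring rank.

$$\begin{array}{|c|c|c|c|c|}\hline
d&k&\mbox{partial derivatives}&\mbox{potency}&\mbox{earlier barrier}\\\hline
2&1&1/2&1/2&1\\\hline
3&1&1/3&4/7&2\\\hline
4&2&1/12&1/12&1/2\\\hline
5&2&1/20&8/93&1\\\hline
6&3&1/120&1/120&1/6\\\hline
7&3&1/210&16/1905&1/3\\\hline
8&4&1/1680&1/1680&1/24\\\hline
\end{array}$$

\end{document}
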